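\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\erf}{\operatorname{erf}}
\begin{document}

\title{Orbital Magnetic-Field Effects in the Spin Relaxation of Conduction
Electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin relaxation in polyvalent metals is dominated by spin hot spots, the parts
of the Fermi surface where two bands nearly touch. We find the relaxation rate
at an accidental degeneracy, a zone boundary, and a degeneracy plane in a
magnetic field of any direction, for arbitrary ratios of the gap, the collision
rate, and the magnetic energy scale. The result is an explicit integral. It is
exact for the linearized bands in the impurity ladder approximation, and it
contains the known hot-spot rates as its zero-field limit. The Lorentz force
changes these rates qualitatively while $\omega_c\tau$ is still much smaller
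than one. For an open set of field directions, an accidental degeneracy in a
clean metal relaxes the spin at a rate independent of collisions. This rate is
linear in both the field and the spin-orbit coupling, and crosses over to the
square root of the field when magnetic breakdown sets in.
\end{abstract}
\maketitle

A spin injected into a normal metal is useful only as long as it survives, so
the relaxation time $T_1$ limits the size of metallic spin devices
\cite{zutic}. Much of what is known about $T_1$ in the elemental metals comes
from conduction electron spin resonance, in fields of the order of a tesla. The
data are usually compared with a theory formulated in zero field. This seems
safe when the cyclotron frequency $\omega_c$ and the momentum relaxation time
$\tau$ satisfy $\omega_c\tau\ll1$. We show that in polyvalent metals the
condition is not sufficient.

In the theory of Elliott and Yafet \cite{elliott,yafet}, spin-orbit coupling
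mixes a small amplitude $b$ of the opposite spin into each Bloch state.
Ordinary collisions then relax the spin at the rate
\begin{equation}\label{eq:ey}
1/T_1\approx4\langle b^2\rangle/\tau .
\end{equation}
Fabian and Das Sarma \cite{fds} showed that the Fermi surface average
$\langle b^2\rangle$ is controlled by {\it spin hot spots}. Let $\lambda$ be the
spin-orbit matrix element and $V_{\bf G}$ a Fourier coefficient of the lattice
potential. They found that a zone boundary contributes in proportion to
$\lambda^2/V_{\bf G}$, and a degeneracy plane in proportion to its spin-orbit
splitting. An accidental degeneracy, whose importance had been noted by Silsbee
and Beuneu \cite{silsbee}, contributes in proportion to
$\lambda^2\ln(V_{\bf G}/\lambda)$. Later work added the dependence on the spin
direction \cite{zimmermann}, first-principles scattering amplitudes
\cite{abinitio}, and the lifetime broadening of the gap \cite{simon}. In the
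last of these the field enters through the Zeeman energy.

The resonance linewidth of aluminum has long been known to depend on the field
\cite{lubzens}, and two descriptions of such effects exist. One assigns a
$g$ factor to each Bloch state and averages over collisions. It was developed
for aluminum, with a phenomenological account of the cyclotron motion, in
Refs.~\cite{beuneu,silsbee}, and has recently been given a first-principles
form \cite{quinton}. It requires the field to be a weak perturbation on the
scale of the gap. The other is the theory of magnetic breakdown with spin flip
of Proshin and Useinov \cite{proshin}, which they also applied to spin
resonance. It describes a narrow gap by a scattering matrix, and so requires
that the gap be passed between two collisions. We know of no theory that joins
these two limits to each other and to Eq.~(\ref{eq:ey}).

Here we give such a theory. The physical reason for a large effect is the small
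size of a hot spot. Between collisions the Lorentz force moves an electron by
the fraction $\omega_c\tau$ of the Fermi momentum, while the core of an
accidental degeneracy measures only the fraction $\lambda/E_F$ of it. Once
$\omega_c\tau\gtrsim\lambda/E_F$, electrons can be swept through the core faster
than they are scattered into it. Each passage turns the spin, and the relaxation
rate no longer involves $\tau$. In what follows we generalize
Eq.~(\ref{eq:ey}), evaluate the generalization at an accidental degeneracy,
discuss its limits, and then treat the planar hot spots. We set $\hbar=1$.

Consider independent electrons in a nonmagnetic metal with inversion symmetry.
As in Ref.~\cite{fds}, the scatterers are spin independent and of short range,
and they connect all orbital states with equal strength. The averaged Green
function at the Fermi level is
\begin{equation}
G=(E_F-H+i\Gamma)^{-1}=G_0+\sum_aG_a\sigma_a,\qquad \Gamma=1/2\tau ,
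\end{equation}
where $\sigma_a$ are the spin Pauli matrices. The Hamiltonian $H$ includes the
spin-orbit coupling and the orbital effect of the field ${\bf B}$. We take the
Larmor frequency to satisfy $\omega_L\tau\ll1$, so that the Zeeman term only
adds a precession of the total spin.

Let $\Tr$ be the trace over orbital variables per unit volume. An electron
leaves a collision with a random orbital state and some spin density matrix
$\varrho$. It arrives at the next collision with the spin density matrix
$\Tr(G\varrho G^\dagger)/2\pi N\tau$. Here $N$ is the density of states per
spin, and $2\pi N\tau=\Tr(G_0G_0^\dagger+\sum_aG_aG_a^\dagger)$. Iterating this
step sums the impurity ladder. On multiplying out the Pauli matrices, one finds
that each step multiplies the polarization vector by a matrix whose symmetric
part is $1-\tau R$, with
\begin{equation}\label{eq:R}
R_{ab}=\frac{1}{\pi N\tau^2}\Big[\delta_{ab}\sum_c\Tr G_cG_c^\dagger
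-{\rm Re}\,\Tr G_aG_b^\dagger\Big].
\end{equation}
The antisymmetric part is a small rotation, that is, a $g$ shift. Since
$\tau R\ll1$, the tensor $R$ is the relaxation term of the Bloch equation. When
$\omega_L\gg R$ it gives $1/T_1=R_{zz}$ and $1/T_2=(R_{xx}+R_{yy})/2$, with $z$
along ${\bf B}$. Equation~(\ref{eq:R}) replaces Eq.~(\ref{eq:ey}). It does not
refer to individual Bloch states, and it is not an expansion in the gap or in
the field.

Now let a line of accidental degeneracy cross the Fermi surface, and measure
momentum and energy from the crossing. Time reversal and inversion allow the two
orbital states to be chosen real. The spinless Hamiltonian is then a real matrix
and the spin-orbit term an imaginary one, so that to lowest order
\begin{equation}\label{eq:H}
H=p_0+p_1\alpha_1+p_2\alpha_2+\lambda\,\alpha_3\,{\bf n}\cdot{\bm\sigma},
\qquad p_\mu={\bf v}_\mu\cdot{\bf k}.
\end{equation}
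The $\alpha_i$ are Pauli matrices acting on the two orbitals, and ${\bf n}$ is a
unit vector. The last term has the form of the Kane-Mele mass \cite{kane}. We
take $\lambda>0$ and three independent velocities, and define
\begin{equation}
v^3=|{\bf v}_0\cdot({\bf v}_1\times{\bf v}_2)|,\qquad C=1/(2\pi^2Nv^3).
\end{equation}

In a field the components of ${\bf k}$ do not commute. One has
$[p_1,p_2]=-i\beta_0$ with $\beta_0=e{\bf B}\cdot({\bf v}_1\times{\bf v}_2)$,
and cyclic permutations define $\beta_1$ and $\beta_2$. Put
\begin{equation}
\beta_\perp^2=\beta_1^2+\beta_2^2,\qquad \kappa^2=\beta_\perp^2-\beta_0^2 .
\end{equation}
These quantities have a common scale $\beta\sim\omega_cE_F$, and $\sqrt\beta$ is
the magnetic energy that competes with $\lambda$ and $\Gamma$. Without
spin-orbit coupling the Fermi surface is the cone $p_0^2=p_1^2+p_2^2$. The
cyclotron orbits on it are hyperbolas if $\kappa^2>0$ and ellipses if
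$\kappa^2<0$. A field perpendicular to the degeneracy line has $\beta_0=0$, so
hyperbolic directions always exist.

Equation~(\ref{eq:H}) holds up to an energy $W$, which in aluminum is of order
$V_{\bf G}$. We assume
\begin{equation}\label{eq:range}
\lambda,\ \Gamma,\ \sqrt\beta,\ \beta\tau\ \ll\ W ,
\end{equation}
but make no assumption about the ratios of these four energies. The last
inequality implies $\omega_c\tau\ll1$. At a large distance $p$ from the
degeneracy the field displaces an electron by only $\beta\tau$ between
collisions, and changes its contribution to $R$ by a relative amount of order
$(\beta\tau/p)^2$. The leading field dependence therefore comes from the region
where Eq.~(\ref{eq:H}) applies, and different hot spots contribute additively.

Our main result is that each accidental degeneracy adds
$\delta r\,(\delta_{ab}-n_an_b)$ to the zero-field tensor $R_{ab}$, with
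\begin{align}
\delta r&=C\lambda^2\Gamma\int_0^\infty ds\,e^{-\lambda^2s}
\Big[f(s)-\frac{e^{-\Gamma^2s}}{s}\Big],\label{eq:main}\\
f(s)&=\frac{2\Gamma}{\sqrt{\pi s}}\int_{-\infty}^{\infty}d\eta\,
\big(\kappa\cot\kappa s+2\beta_\perp^2X\big)\,e^{-4\Gamma^2\Phi}.\label{eq:f}
\end{align}
The functions in the integrand are
\begin{equation}\label{eq:X}
X=\frac{\cosh2\kappa\eta-\cos\kappa s}{2\kappa\sin\kappa s},\qquad
X_0=\frac s4+\frac{\eta^2}{s},\qquad
\Phi=\frac{\beta_\perp^2X-\beta_0^2X_0}{\kappa^2}.
\end{equation}
For hyperbolic orbits ($\kappa>0$), Eq.~(\ref{eq:f}) applies for $s<\pi/\kappa$,
and $f=0$ beyond. For elliptic orbits $\kappa$ is imaginary, and it applies for
all $s$. The two forms have the same limit at $\kappa=0$. Termwise comparison in
\begin{equation}
X=\frac{\tan(\kappa s/2)}{2\kappa}+\frac{\sinh^2\kappa\eta}{\kappa\sin\kappa s}
\end{equation}
gives $X\ge X_0$ in the first case and $0<X\le X_0$ in the second. In both cases
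$\Phi\ge\max(X,X_0)$, which ensures convergence at large $|\eta|$ and at the
upper limit of $s$.

To derive Eq.~(\ref{eq:main}), rotate the axes 1 and 2 so that
$\beta_1=\beta_\perp$ and $\beta_2=0$. With
$D=(i\Gamma-p_0-p_1\alpha_1-p_2\alpha_2)\alpha_3$ we have
$G^{-1}=(D-\lambda{\bf n}\cdot{\bm\sigma})\alpha_3$. Hence
$G_a=-\lambda n_a\alpha_3L^{-1}$, where
\begin{equation}\label{eq:L}
L=\lambda^2-D^2=\lambda^2+Q+p_1^2+p_2^2-(p_0-i\Gamma)^2,\qquad
Q=\beta_0\alpha_3+i\beta_\perp\alpha_2 .
\end{equation}
The trace of a product of two operators is the momentum integral of the product
of their Weyl symbols, which we mark by a subscript $w$.
Equation~(\ref{eq:R}) thus becomes $R_{ab}=r\,(\delta_{ab}-n_an_b)$ with
\begin{equation}\label{eq:I}
r=\frac{C\lambda^2\Gamma^2}{\pi^2}\,I,\qquad
I=\int d^3p\,\tr\,(L^{-1})_w(L^{-1})_w^\dagger ,
\end{equation}
and $\tr$ the trace over the two orbitals.

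At zero field the $p_0$ integral gives $I=(\pi/\Gamma)\int dp_1dp_2/(p_1^2+p_2^2+m^2)$,
with $m^2=\lambda^2+\Gamma^2$. For $\Gamma\ll\lambda$ this is the rate
$4\langle b^2(1-b^2)\rangle/\tau$, with the spin mixing of Ref.~\cite{fds}.
Cutting off the integral at $W$, we recover their logarithm,
\begin{equation}\label{eq:r0}
r(0)=C\lambda^2\Gamma\ln(W^2/m^2).
\end{equation}

In a field we represent $I$ by a proper-time integral of Schwinger's type
\cite{schwinger}, over a complex time $u=s/2-i\eta$. To make $I$ finite we
subtract $(L+\Lambda^2)^{-1}$ from $L^{-1}$. In both calculations below this
only inserts the factor $|1-e^{-u\Lambda^2}|^2$, which we leave implicit. It is
bounded and tends to one as $\Lambda\to\infty$, so it drops out of the
convergent difference $r({\bf B})-r(0)$.

Two preparations are common to both cases. First, $Q^2=-\kappa^2$ gives
$e^{-uQ}=\cos\kappa u-Q\sin(\kappa u)/\kappa$. Together with $\tr Q=0$ and
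$\tr QQ^\dagger=2(\beta_0^2+\beta_\perp^2)$, this yields
\begin{equation}\label{eq:trQ}
\tr e^{-uQ}e^{-\bar uQ^\dagger}
=\frac{2\sin\kappa s}{\kappa}\big(\kappa\cot\kappa s+2\beta_\perp^2X\big).
\end{equation}
Second, as is usual for tilted Dirac cones \cite{boost}, we make a Lorentz boost,
$P_0=p_0\cosh\chi+p_1\sinh\chi$ and $P_1=p_1\cosh\chi+p_0\sinh\chi$. It
preserves $d^3p$ and gives
\begin{equation}\label{eq:Lboost}
L=\lambda^2+Q+(P_1-i\Gamma\sinh\chi)^2+p_2^2-(P_0-i\gamma)^2,\qquad
\gamma=\Gamma\cosh\chi .
\end{equation}

For hyperbolic orbits choose $\tanh\chi=\beta_0/\beta_\perp$. Then $P_1$
commutes with everything and $[P_0,p_2]=i\kappa$. In the representation where
$x=P_0+p_2$ is diagonal, $P_0-p_2=2i\kappa\,\partial_x$. Put $\xi=x-i\gamma$ and
$A=\lambda^2+Q+(P_1-i\Gamma\sinh\chi)^2$. The operator $L$ is then of first
order,
\begin{equation}
L=-2i\kappa\,\xi^{1/2}\Big[\partial_x-\frac{\gamma}{2\kappa}
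+\frac{iA}{2\kappa\xi}\Big]\xi^{1/2}.
\end{equation}
The bracket annihilates $e^{\gamma x/2\kappa}\xi^{-iA/2\kappa}$, which decays
only for $x\to-\infty$. The inverse therefore has the kernel
\begin{equation}\label{eq:kernel}
L^{-1}(x,x')=\frac{\theta(x'-x)}{2i\kappa\,\xi^{1/2}\xi'^{1/2}}\,
e^{-\gamma(x'-x)/2\kappa}\,(\xi'/\xi)^{iA/2\kappa}.
\end{equation}

Define $s$ and $\eta$ by $\xi'/\xi=\exp(2\kappa\eta+i\kappa s)$, so that the
last factor is $e^{-uA}$. The points $0$, $\xi$, $\xi'$ form a triangle of fixed
height $\gamma$, and such a triangle is determined by its shape. The half plane
$x<x'$ is thus mapped one to one onto the strip $0<s<\pi/\kappa$. From
$\xi=(x'-x)/(\xi'/\xi-1)$ and ${\rm Im}\,\xi=-\gamma$, and from the derivatives
of $\ln\xi'-\ln\xi$, we obtain
\begin{equation}
x'-x=4\gamma\kappa X,\qquad
\frac{dx\,dx'}{|\xi\xi'|}=\frac{2\kappa^2\,ds\,d\eta}{\sin\kappa s}.
\end{equation}
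The integral over $P_0$ and $p_2$ in Eq.~(\ref{eq:I}) equals $2\pi\kappa$ times
the squared modulus of the kernel integrated over $x$ and $x'$. At fixed $P_1$
it is therefore
\begin{equation}\label{eq:slice}
\int_0^{\pi/\kappa}ds\int_{-\infty}^\infty d\eta\,\frac{\pi\kappa}{\sin\kappa s}\,
e^{-4\gamma^2X}\,\tr e^{-uA}e^{-\bar uA^\dagger}.
\end{equation}
The integrand is positive, so we may integrate over $P_1$ first:
\begin{equation}
\int dP_1\,\big|e^{-u(P_1-i\Gamma\sinh\chi)^2}\big|^2
=\sqrt{\pi/s}\;\exp\big(4\Gamma^2X_0\sinh^2\chi\big).
\end{equation}
Since $X\cosh^2\chi-X_0\sinh^2\chi=\Phi$, Eq.~(\ref{eq:trQ}) now gives
\begin{equation}\label{eq:If}
I=\frac{\pi^2}{\Gamma}\int_0^\infty ds\,e^{-\lambda^2s}f(s).
\end{equation}

For elliptic orbits put $\kappa=i\nu$ and choose $\tanh\chi=\beta_\perp/\beta_0$.
Now $P_0$ commutes with everything and $[P_1,p_2]=\mp i\nu$. Replace
$-i\Gamma\sinh\chi$ in Eq.~(\ref{eq:Lboost}) by a variable $\zeta$, and replace
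its conjugate in $L^\dagger$ by $-\zeta$. This defines a function $I(\zeta)$,
which we first evaluate for real $\zeta$. The operators
$\lambda^2+Q+(P_1+\zeta)^2+p_2^2$ and $\lambda^2+Q^\dagger+(P_1-\zeta)^2+p_2^2$
are then diagonalizable, with the positive eigenvalues $\lambda^2+2n\nu$,
$n=0,1,\dots$. For a pair $a$, $a'$ of these,
\begin{align}
\int\frac{dP_0}{[a-(P_0-i\gamma)^2][a'-(P_0+i\gamma)^2]}
&=\frac{\pi/2\gamma}{\gamma^2+(a+a')/2+(a-a')^2/16\gamma^2}\nonumber\\
&=\sqrt\pi\int_0^\infty\frac{ds}{\sqrt s}\int_{-\infty}^\infty d\eta\,
e^{-4\gamma^2X_0-ua-\bar ua'}.
\end{align}
The first equality follows by residues, and the second by doing the Gaussian
integral over $\eta$.

The sum over eigenvalues, which converges absolutely with the regulator,
restores the operator exponentials. The Weyl symbol of the oscillator
exponential $e^{-u(P_1^2+p_2^2)}$ is
$\exp[-(P_1^2+p_2^2)\tanh(\nu u)/\nu]/\cosh\nu u$. The product of the two
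displaced symbols integrates over $P_1$ and $p_2$ to
$(\pi\nu/\sinh\nu s)\,e^{-4\zeta^2X}$. With Eq.~(\ref{eq:trQ}),
\begin{equation}\label{eq:Izeta}
I(\zeta)=2\pi^{3/2}\int_0^\infty\frac{ds}{\sqrt s}\int_{-\infty}^\infty d\eta\,
\big(\kappa\cot\kappa s+2\beta_\perp^2X\big)\,
e^{-\lambda^2s-4\gamma^2X_0-4\zeta^2X}.
\end{equation}

It remains to continue this identity to imaginary $\zeta$. The right side is
analytic for $|{\rm Im}\,\zeta|<\gamma$, because $0<X\le X_0$. The left side is
analytic in the same strip by causality. Indeed, $L$ is a Klein-Gordon operator
in two space dimensions, and the symbol of its inverse is the Fourier-Laplace
transform of a retarded kernel $F(t,{\bf y})$ that vanishes for $|{\bf y}|>t$.
By Parseval's theorem,
\begin{equation}
I(\zeta)=(2\pi)^3\int dt\,d^2y\;e^{-2\gamma t+2i\zeta y_1}\,\tr FF^\dagger .
\end{equation}
For the regulated kernel this converges at $\zeta=0$ for every $\gamma>0$, by
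Eq.~(\ref{eq:Izeta}). Since $|y_1|\le t$, it converges throughout the strip. The
physical value $\zeta=-i\Gamma\sinh\chi$ lies inside the strip, and there
$\gamma^2X_0+\zeta^2X=\Gamma^2\Phi$. We obtain Eq.~(\ref{eq:If}) again. In zero
field $f=e^{-\Gamma^2s}/s$, and subtracting this value completes the derivation
of Eq.~(\ref{eq:main}).

Three limits of the result are elementary.

(A) In weak fields, $\beta\ll\Gamma m$, we expand
$X=X_0+\kappa^2sX_0^2/3+\dots$ and do the Gaussian integrals over $\eta$:
\begin{equation}
f(s)=\frac{e^{-\Gamma^2s}}{s}\Big[1+\frac{\beta_0^2s^2}{3}
+\beta_\perp^2\Big(\frac{3s}{16\Gamma^2}+\frac{s^2}{12}
-\frac{\Gamma^2s^3}{12}\Big)+\dots\Big].
\end{equation}
The omitted terms carry higher powers of $s$ as well as of $\beta$, which shows
that Eq.~(\ref{eq:main}) converges at $s=0$. Integration gives
\begin{equation}\label{eq:weak}
\delta r=C\lambda^2\Gamma\Big[\frac{\beta_0^2}{3m^4}+\beta_\perp^2
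\Big(\frac{3}{16\Gamma^2m^2}+\frac{1}{12m^4}-\frac{\Gamma^2}{6m^6}\Big)\Big].
\end{equation}
This is positive for every field direction. For $\Gamma\ll\lambda$ and a generic
direction it becomes $\delta r=\frac38C\beta_\perp^2\tau$. The form $B^2\tau$ is
that of motional narrowing in the $g$-factor picture. Its coefficient, however,
does not contain the spin-orbit coupling at all.

(B) If the field points along the axis of the cone, $\beta_\perp=0$, then
$f=\beta_0\coth(\beta_0s)\,e^{-\Gamma^2s}$. Binet's integral for the digamma
function $\psi$ gives, at any field strength,
\begin{equation}\label{eq:psi}
\delta r=C\lambda^2\Gamma\Big[\ln z-\psi(z)-\frac1{2z}\Big],\qquad
z=\frac{m^2}{2|\beta_0|}.
\end{equation}
In strong fields this tends to $C|\beta_0|\lambda^2\Gamma/m^2$. The term linear
in $B$ comes from the zeroth Landau level, the only one that the spin-orbit
coupling splits.

(C) For hyperbolic orbits in a clean metal,
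$\Gamma\ll(\kappa/\beta_\perp)\min(\kappa/\lambda,\sqrt\kappa)$, the integral in
Eq.~(\ref{eq:f}) is dominated by $\kappa|\eta|\gg1$. There
$dX=2\kappa X\,d|\eta|$ and $\Phi\to\beta_\perp^2X/\kappa^2$, so that
\begin{equation}
\Gamma f(s)\to\frac{4\Gamma^2\beta_\perp^2}{\kappa\sqrt{\pi s}}
\int_0^\infty dX\,e^{-4\Gamma^2\beta_\perp^2X/\kappa^2}
=\frac{\kappa}{\sqrt{\pi s}} .
\end{equation}
This fails for $s\lesssim\Gamma^2/\kappa^2$. The contribution of that range to
$\delta r$ vanishes with $\Gamma$, as do those of the cotangent and of the
zero-field subtraction. Integrating up to $s=\pi/\kappa$, we find
\begin{equation}\label{eq:erf}
\delta r=C\kappa\lambda\,\erf\!\big(\lambda\sqrt{\pi/\kappa}\,\big)\approx
\begin{cases}
C\kappa\lambda, & \kappa\ll\lambda^2,\\
2C\lambda^2\sqrt\kappa, & \kappa\gg\lambda^2.
\end{cases}
\end{equation}
The collision time has disappeared. In the first range the rate is of first
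order in the spin-orbit coupling. It exceeds Eq.~(\ref{eq:r0}) by a factor of
order $\omega_c\tau E_F/\lambda$, divided by the logarithm. The conditions
(\ref{eq:range}) leave a wide window for this regime whenever
$\lambda,\sqrt\beta\ll W$.

Elliptic orbits give no such term. For them $X\le\coth(\nu s/2)/2\nu$ and
$\Phi\ge X_0$, so $f\le\nu\coth\nu s+(\beta_\perp^2/\nu)\coth(\nu s/2)$
uniformly in $\Gamma$. Using this bound for $s>\Gamma^2/\beta^2$, and the
expansion in (A) for smaller $s$, we see that $\delta r$ vanishes at least as
fast as $\Gamma\ln(1/\Gamma)$. Rotating the field through the cone $\kappa=0$
therefore switches the collisionless relaxation of a hot spot on or off.

Equation~(\ref{eq:erf}) can be checked by counting passages, as in the breakdown
picture \cite{proshin,obrien}. At fixed $P_1$ the orbit meets a gap
$2(P_1^2+\lambda^2)^{1/2}$, and breaks through it with the Landau-Zener
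probability $\exp[-\pi(P_1^2+\lambda^2)/\kappa]$. An electron that breaks through
keeps its spin. An electron that does not acquires the phase of the matrix
element $P_1\pm i\lambda$, which is opposite for the two spin projections on
${\bf n}$. Its spin turns about ${\bf n}$ by $2\arctan(\lambda/P_1)$, and the
transverse polarization loses the fraction $2\lambda^2/(P_1^2+\lambda^2)$. Each
of the two branches of the hyperbola carries the flux $\kappa\,dP_1/(2\pi v)^3$
per unit energy and volume. The rate is then
\begin{equation}
\frac{4\kappa\lambda^2}{(2\pi v)^3N}\int dP_1\,
\frac{1-e^{-\pi(P_1^2+\lambda^2)/\kappa}}{P_1^2+\lambda^2}
=C\kappa\lambda\,\erf\!\big(\lambda\sqrt{\pi/\kappa}\,\big),
\end{equation}
in agreement with Eq.~(\ref{eq:erf}).

The result is not tied to scatterers of equal strength. For other
spin-independent wide-angle scattering that respects the symmetries on average,
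the damping near the degeneracy is a positive matrix $\Gamma U^2$. Here $U$ is a
real combination of $1$, $\alpha_1$, and $\alpha_2$ with unit determinant. Almost
all collisions lead to or from the rest of the Fermi surface. That part acts as
a uniformly polarized reservoir, which fills and empties the hot spot through
this same matrix, so $G_a$ in Eq.~(\ref{eq:R}) is replaced by $UG_aU$. But
\begin{equation}
UGU=(i\Gamma-U^{-1}HU^{-1})^{-1},
\end{equation}
and the map $H\to U^{-1}HU^{-1}$ is a Lorentz transformation of the
${\bf v}_\mu$ that leaves the $\alpha_3$ term unchanged.
Equation~(\ref{eq:main}) thus holds with the transformed velocities. Since $C$,
$\lambda$, and $\kappa$ are invariant, Eq.~(\ref{eq:erf}) is the same for all
such scatterers.

For an order-of-magnitude estimate in aluminum we take $\lambda\approx3$ meV and
$W\approx0.2$ eV from Ref.~\cite{fds}. We assume velocities of $10^6$ m/s, half
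the Fermi velocity. Then $\kappa\sim(26\ {\rm meV})^2$ at 1 T, and the crossover
$\kappa=\pi\lambda^2$ occurs near 0.04 T. At the fields of a typical resonance
experiment the core of the hot spot is already broken down, and a $g$ factor
cannot be assigned to its states. For $\tau=0.1$ ps and $B=1$ T, near the edge of
the range (\ref{eq:range}), Eqs.~(\ref{eq:erf}) and (\ref{eq:r0}) give rates of
the same order, although $\omega_c\tau$ is only 0.02.

Hot spots related by symmetry have different $\kappa$ in a given field. The
tensor $R$ is therefore anisotropic even in a cubic metal, and the equality
$T_1=T_2$ \cite{pines} can fail at $\omega_L\tau\ll1$. A hot spot with
${\bf n}\perp{\bf B}$, for example, adds twice as much to $1/T_1$ as to $1/T_2$.
Measuring both times in a single crystal as the field is rotated would test the
theory. We do not claim a fit to the existing low-temperature linewidths. They
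can involve small-angle phonon scattering and $\omega_c\tau\gtrsim1$, which lie
outside our assumptions. Degeneracies at special symmetry points are not covered
either.

We close with the planar hot spots, which need no new calculation. Near the loop
along which the Fermi surface meets a zone boundary, the two-plane-wave
Hamiltonian is Eq.~(\ref{eq:H}) with $p_1$ replaced by the constant
$V=V_{\bf G}$. The hexagonal face of Mg or Be is the case $V=0$, with $2\lambda$
the spin-orbit splitting on the face. We take $V\ll W\sim E_F$. An electron
covers only the fraction $\omega_c\tau$ of the loop between collisions, so each
element $d{\bf l}$ contributes with its local parameters. For that element
$\beta_0=0$ and $\kappa=|e{\bf B}\cdot({\bf v}_0\times{\bf v}_2)|$, and
$d^3k=dl\,dp_0\,dp_2/|{\bf v}_0\times{\bf v}_2|$.

We can now use Eq.~(\ref{eq:slice}) with $\chi=0$ and $P_1=V$. The trace
(\ref{eq:trQ}) reduces to $2\cosh2\kappa\eta$, and the integral over $\eta$ is a
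modified Bessel function $K_1$. With $M^2=V^2+\lambda^2$ and
$q=2\Gamma^2/(\kappa\sin\kappa s)$, the full contribution of the loop is
\begin{equation}\label{eq:plane}
R_{ab}=\frac{e}{2\pi^3N}\oint|{\bf B}\cdot d{\bf l}|\,(\delta_{ab}-n_an_b)\,
\lambda^2\int_0^{\pi/\kappa}ds\;qK_1(q)\,e^{q\cos\kappa s-M^2s}.
\end{equation}
As $B\to0$ the last integral tends to $\pi\Gamma/(\kappa\sqrt{M^2+\Gamma^2})$.
For small $\Gamma$ this reproduces both zero-field estimates of
Ref.~\cite{fds}: $\lambda^2/V_{\bf G}$ at a zone boundary, and a rate linear in
the splitting at a degeneracy plane. As $\Gamma\to0$ at fixed field the integral
tends instead to $(1-e^{-\pi M^2/\kappa})/M^2$, which describes spin rotation on
Bragg reflection, reduced by breakdown \cite{proshin}.
Equation~(\ref{eq:plane}) gives the whole crossover between these limits. At a
hexagonal face with $\Gamma\lambda\ll\kappa\ll\lambda^2$, every reflection turns
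the spin by $\pi$ about ${\bf n}$. The relaxation rate is then of order
$\omega_c$, and depends on neither the spin-orbit splitting nor the collision
time.

\begin{thebibliography}{99}
\bibitem{zutic} I. \v{Z}uti\'c, J. Fabian, and S. Das Sarma, Rev. Mod. Phys.
{\bf 76}, 323 (2004).
\bibitem{elliott} R. J. Elliott, Phys. Rev. {\bf 96}, 266 (1954).
\bibitem{yafet} Y. Yafet, in {\it Solid State Physics}, edited by F. Seitz and
D. Turnbull (Academic, New York, 1963), Vol. 14.
\bibitem{fds} J. Fabian and S. Das Sarma, Phys. Rev. Lett. {\bf 81}, 5624
(1998); J. Appl. Phys. {\bf 85}, 5075 (1999), arXiv:cond-mat/9812206.
\bibitem{silsbee} R. H. Silsbee and F. Beuneu, Phys. Rev. B {\bf 27}, 2682
(1983).
\bibitem{zimmermann} B. Zimmermann {\it et al.}, Phys. Rev. Lett. {\bf 109},
236603 (2012).
\bibitem{abinitio} J. Park, J.-J. Zhou, and M. Bernardi, Phys. Rev. B
{\bf 101}, 045202 (2020); J. Xu {\it et al.}, Nat. Commun. {\bf 11}, 2780
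(2020).
\bibitem{simon} F. Simon {\it et al.}, Phys. Rev. Lett. {\bf 101}, 177003
(2008); P. Boross, B. D\'ora, A. Kiss, and F. Simon, Sci. Rep. {\bf 3}, 3233
(2013).
\bibitem{lubzens} D. Lubzens, M. R. Shanabarger, and S. Schultz, Phys. Rev.
Lett. {\bf 29}, 1387 (1972).
\bibitem{beuneu} F. Beuneu, J. Phys. F {\bf 10}, 2875 (1980).
\bibitem{quinton} J. Quinton {\it et al.}, arXiv:2411.18608. These authors also
find that $g$-tensor fluctuations make $T_1$, as well as $T_2$, depend on the
field.
\bibitem{proshin} Yu. N. Proshin, Sov. Phys. JETP {\bf 66}, 770 (1987);
Yu. N. Proshin and N. Kh. Useinov, Phys. Usp. {\bf 38}, 39 (1995).
\bibitem{kane} C. L. Kane and E. J. Mele, Phys. Rev. Lett. {\bf 95}, 226801
(2005).
\bibitem{schwinger} J. Schwinger, Phys. Rev. {\bf 82}, 664 (1951).
\bibitem{boost} V. Lukose, R. Shankar, and G. Baskaran, Phys. Rev. Lett.
{\bf 98}, 116802 (2007); for degeneracy lines see J. Wyzula {\it et al.},
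arXiv:2110.07266.
\bibitem{obrien} T. E. O'Brien, M. Diez, and C. W. J. Beenakker, Phys. Rev.
Lett. {\bf 116}, 236401 (2016), reduce breakdown at an overtilted cone to the
Landau-Zener problem.
\bibitem{pines} D. Pines and C. P. Slichter, Phys. Rev. {\bf 100}, 1014 (1955).
\end{thebibliography}
\end{document}
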